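\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\aqh}[2]{\operatorname{D}_{#1}(S/R;#2)}
\newcommand{\aqc}[2]{\operatorname{D}^{#1}(S/R;#2)}
\newcommand{\hoch}[1]{\operatorname{HH}^{#1}(S/R;k)}
\newcommand{\At}{\operatorname{At}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\dcat}{\mathsf{D}(S)}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\vf}{\varphi}
\newcommand{\lra}{\longrightarrow}
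\newcommand{\ov}{\overline}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\theoremstyle{definition}
\newtheorem{chunk}[subsection]{}

\numberwithin{equation}{subsection}

\begin{document}

\title[Gaps in cotangent homology]{Gaps in cotangent homology\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R\to S$ be a surjective map of noetherian local rings of characteristic $p>0$ that has finite projective dimension and is not complete intersection. Assume that this projective dimension is at most $2p$, or that Hochschild cohomology with coefficients in the residue field is a finitely generated algebra. It is proved that for every nonzero finitely generated $S$-module $M$, the Andr\'e-Quillen homology $\mathrm{D}_n(S/R;M)$ vanishes for at most $\depth M$ consecutive large values of $n$; there is a similar bound for cohomology. When $S$ is artinian, the cotangent complex therefore has homology in every large degree. The proof rests on a morphism from the cotangent complex to a shift of its Frobenius pullback, whose nontriviality is detected by the Atiyah character.
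\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the rigidity of Andr\'e-Quillen homology with coefficients in a single, arbitrary, module. Let $\vf\colon R\to S$ be a surjective map of noetherian local rings with $\pdim_RS$ finite, and let $\fm$ be the maximal ideal and $k$ the residue field of $S$. Briggs and Iyengar~\cite{BI}, extending a theorem of Avramov~\cite{Av99}, proved that if $\vf$ is not complete intersection, then $\aqh nk\ne0$ for every $n\ge1$. In other words, the minimal free complex $L$ representing the cotangent complex has no missing terms. This leaves open where $L$, or $L\otimes_SM$, can be exact.

We address that question for rings of prime characteristic $p$, when one of the following conditions holds:
\begin{enumerate}[\quad\rm(a)]
\item $\pdim_RS\le 2p$;
\item the Hochschild cohomology algebra $\hoch *$ is finitely generated.
\end{enumerate}
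Condition (a) holds for the reductions modulo almost all primes of any given singularity of characteristic zero. Condition (b) holds, whatever the prime, for a minimal regular presentation of a ring whose Yoneda algebra $\Ext_S(k,k)$ is finitely generated, such as a Koszul ring or a Golod ring.

\begin{theorema}
\label{intro:gaps}
Let $\vf\colon R\to S$ be a surjective map of noetherian local rings of characteristic $p$, of finite projective dimension, satisfying \emph{(a)} or \emph{(b)}. Suppose that $\vf$ is not complete intersection, and let $M$ be a nonzero finitely generated $S$-module. Then for every $n\gg0$ one has
\begin{align*}
\aqh lM&\ne 0\quad\text{for some $l$ with } n\le l\le n+\depth M\,,\\
\aqc lM&\ne 0\quad\text{for some $l$ with } n\le l\le n+\dim M\,.
\end{align*}
In particular, when $S$ is artinian, $\aqh nM$ and $\aqc nM$ are nonzero for all $n\gg0$.
\end{theorema}

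The case $M=S$ goes back to Herzog~\cite{He}, who conjectured that a cotangent complex with bounded homology forces the complete intersection property. In joint work with Steurich, recorded in~\cite{He}, this is verified for rings of characteristic zero over which all modules have rational Poincar\'e series; see Ulrich~\cite{Ul} for results obtained by linkage. The conjecture predicts homology in infinitely many degrees. The point of Theorem~\ref{intro:gaps} is the sharper conclusion that the gaps between those degrees are bounded, and that in depth zero there are eventually none. Its shape is modelled on the gap theorems of Avramov and Iyengar~\cite{AI} for Hochschild (co)homology.

Behind Theorem~\ref{intro:gaps} is a structural property of the cotangent modules of Avramov and Herzog~\cite{AHe}. We compute these from the minimal complex, setting
\[
C_n=\coker(L_{n+1}\lra L_n)\,.
\]

\begin{theorema}
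\label{intro:summands}
Let $\vf$ be as in Theorem~\ref{intro:gaps} and fix $r\ge1$. For every $n\gg0$ the $S/\fm^r$-module $C_n/\fm^rC_n$ has a nonzero free summand. In particular, when $S$ is artinian, $C_n$ has a nonzero free summand for every $n\gg0$.
\end{theorema}

This is the opposite of what happens in low degrees. The module $C_2$ is the first Koszul homology of the kernel of $\vf$, and by a theorem of Gulliksen~\cite[1.4.9]{GL} it never has a nonzero free summand.

The free summands come from the Frobenius map $F$. For each $e\ge1$ we construct a morphism
\[
\theta_e\colon L\lra F^{e*}L\,[e(2p-1)]
\]
in the derived category of $S$. The differential of $F^{e*}L$ vanishes modulo $\fm^{p^e}$, so every class in the image of the induced operation
\[
\theta_e^*\colon \aqc nk\lra \aqc{n+e(2p-1)}k
\]
lifts to a class with coefficients in $S/\fm^{p^e}$. The work lies in showing that there are enough nonzero classes of this form. For that we use the Atiyah character $\At\colon \aqc nk\to\hoch{n+1}$ of~\cite{BI}.

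\begin{theorema}
\label{intro:operation}
Let $\vf\colon R\to S$ be a surjective map of noetherian local rings of characteristic $p$ satisfying \emph{(a)} or \emph{(b)}, and fix $e\ge1$. For $n\gg0$, every $z$ in $\aqc nk$ with $\At(z)\ne0$ satisfies $\theta_e^*(z)\ne0$.
\end{theorema}

Operations on Andr\'e-Quillen cohomology with coefficients in a field were determined by Goerss~\cite{Go} for $p=2$, and by Arone and Brantner~\cite{AB} and Brantner and Mathew~\cite{BM} in general. We use their computation to build $\theta_e$, which is an $S$-linear form of the lowest operation of weight $p^e$. The idea of playing the higher divided powers of a simplicial algebra against its cotangent complex is due to Turner~\cite{Tu}. Sch\"urg~\cite{Sc} recently used it, along with a filtration whose index is multiplied by those operations, to prove in positive characteristic Quillen's conjecture that a cotangent complex of finite flat dimension has flat dimension at most two. A similar mechanism, for a different filtration, appears in Proposition~\ref{pr:bounded}.

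These results are not a complete answer to the question we began with. They say nothing in characteristic zero, and we have not been able to dispense with (a) and (b), which are used only in Section~\ref{se:trivial}. Nor do we know whether gaps occur in arbitrarily high degrees when $\depth M>0$.

\section{Simplicial algebras}
\label{se:simplicial}

This section fixes notation and records some connectivity estimates; basic references are~\cite{Il,Qu}. Simplicial algebras are commutative and are considered up to weak equivalence. Tensor products, symmetric powers, pushouts, and pullbacks are derived. We identify simplicial modules with complexes in non-negative degrees, and write $V[n]$ for the $n$th shift of $V$. An object $X$ is \emph{$d$-connective} if $\pi_lX=0$ for $l<d$.

\begin{chunk}
\label{ch:Q}
Let $S$ be a ring and $A$ an augmented simplicial $S$-algebra, with augmentation ideal $\ov A$. The assignment $A\mapsto \ov A$ identifies augmented algebras with non-unital ones. Set
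\[
\Q(A)=L_{A/S}\otimes_AS\qquad\text{and}\qquad \Sigma A=S\otimes_AS\,.
\]
The functor $\Q$ is left adjoint to the trivial square-zero extension $V\mapsto S\oplus V$, and $\Sigma$ is the suspension in augmented algebras. Hence $\Q(\Sigma A)\simeq \Q(A)[1]$. Both functors commute with base change in $S$. The bar construction gives an increasing filtration of the complex $\Sigma A$ with quotients
\begin{equation}
\label{eq:bar}
(\ov A[1])^{\otimes m}\qquad\text{for $m\ge0$.}
\end{equation}
\end{chunk}

In the rest of the section $k$ is a field of characteristic $p$. A simplicial $k$-algebra $A$ is \emph{connected} if $\pi_0A=k$; it is then augmented.

\begin{chunk}
\label{ch:connectivity}
We use two standard facts.
\begin{enumerate}[\quad\rm(1)]
\item If a map $f\colon A\to A'$ of connected algebras is bijective on $\pi_l$ for $l\le N$, then $\pi_N\Q(f)$ is surjective. Indeed, $A'$ can be built from $A$ by attaching cells of dimension greater than $N$.
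\item Let $r,d\ge1$. If $d\le2$ or $r<p$, then $\Sym^r(k[d])$ is $rd$-connective. If $d\ge2$, it is $(d+2r-2)$-connective. When $r<p$ the first claim holds because $\Sym^r$ is a summand of the $r$th tensor power. The other claims follow from the d\'ecalage equivalences $\Sym^r(V[1])\simeq \Lambda^r(V)[r]$ and $\Sym^r(V[2])\simeq\Gamma^r(V)[2r]$.
\end{enumerate}
\end{chunk}

\begin{chunk}
\label{ch:type}
Let $j,i\ge1$. A connected algebra $K$ has \emph{type $(j,i)$} if $\pi_jK\cong k$ and $\pi_lK=0$ for all other $l$ with $0<l\le j+i$. For example, $k\oplus k[j]$ has type $(j,i)$ for every $i$. If $K$ has type $(j,i)$, the Hurewicz isomorphism $\pi_jK\cong\pi_j\Q(K)$ provides a map $K\to k\oplus k[j]$ that is bijective on $\pi_l$ for $l\le j+i$. If also $j>i$, then \eqref{eq:bar} shows that $\Sigma K$ has type $(j+1,i)$, and that the natural map $\pi_jK\to\pi_{j+1}\Sigma K$ is bijective.

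Let $C$ be a connected algebra. A class $x\in\pi_jC$ is \emph{$i$-trivial} if it is in the image of $\pi_jK\to\pi_jC$ for some map of algebras $K\to C$ with $K$ of type $(j,i)$. Informally, this says that the operations raising degree by at most $i$, including those of higher order, vanish on $x$.
\end{chunk}

\section{A Frobenius twisted operation}
\label{se:operation}

In this section we construct the morphism $\theta_e$. Fix $e\ge1$, set
\[
q=p^e\qquad\text{and}\qquad i=e(2p-1)\,,
\]
and fix an integer $a\ge i$. For a free module $V$ over an $\Fp$-algebra $S$ we write $V^{(e)}=F^{e*}V$ for its base change along the $e$th power of Frobenius.

\begin{chunk}
\label{ch:strict}
We use strict polynomial functors over $\Fp$, in the sense of~\cite{FS}. Such a functor $H$ can be evaluated on finite free modules over any $\Fp$-algebra $S$, with $H(S^m)=S\otimes_{\Fp}H(\Fp^m)$. Evaluation is exact in $H$ and commutes with base change in $S$. The functor $V\mapsto V^{(e)}$ is the simple functor of highest weight $(q)$.

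Let $T=\bigoplus_{r\ge1}\Sym^r$ be the free non-unital algebra functor. View a free module $V$ as a non-unital algebra with zero product. Its standard resolution $T^{\bullet+1}V$ has indecomposables $T^\bullet V$, and this simplicial functor is the direct sum of its homogeneous parts. Let $G$ be the part of degree $q$; it is a simplicial strict polynomial functor. If $V$ is a simplicial $S$-module, degreewise finite free, then $G(V)$ is a natural direct summand of $\Q(S\oplus V)$.
\end{chunk}

\begin{chunk}
\label{ch:basis}
The following computation is due to Arone and Brantner~\cite{AB}. We use the form stated in the introduction of~\cite{BM}, after taking vector space duals.

The homotopy of $\Q(\Fp\oplus\Fp^m[a])$ has a basis indexed by sequences $(i_1,\dots,i_s,\varepsilon,w)$, with $s\ge0$, subject to the following conditions. First, $w$ is a Lyndon word in $m$ letters, say of length $r$. Set $d=(a+1)r-1$, and let $\delta$ be $1$ if $p$ is odd and $d$ is even, and $0$ otherwise. Then $\varepsilon\in\{0,\delta\}$, each $i_t$ is at least $2$ and is congruent to $0$ or $1$ modulo $2(p-1)$, and
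\[
i_t<p\,i_{t+1}\quad\text{for $t<s$}\,,\qquad i_s\le (p-1)(1+\varepsilon)d+\delta\,.
\]
This basis element has degree $(1+\varepsilon)d+\varepsilon+\sum_t(i_t+1)$. Its multi-weight is $p^s(1+\varepsilon)$ times the vector of multiplicities of the letters in $w$.
\end{chunk}

\begin{lemma}
\label{le:lambda}
For each $\Fp$-algebra $S$ and each degreewise finite free simplicial $S$-module $V$ there is a morphism
\[
\lambda_V\colon \Q(S\oplus V[a])\lra V^{(e)}[a+i]
\]
in $\dcat$, natural in $V$ and compatible with base change in $S$. When $S=k$ is a field and $V=k[n]$, the map $\pi_{n+a+i}(\lambda_V)$ is surjective.
\end{lemma}

\begin{proof}
Let $E$ be the complex of strict polynomial functors sending a vector space $W$ to the normalised complex of $G(W[a])$. The homology of $E(\Fp^m)$ is spanned by the elements in \ref{ch:basis} of total weight $q$. Those with $r\ge2$ or $\varepsilon=1$ have degree at least $2a+1$, which exceeds $a+i$. The others have $s=e$ and degree $a+\sum_t(i_t+1)$. This is at least $a+i$, with equality exactly when every $i_t$ equals $2(p-1)$, and that sequence is allowed.

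Thus $\mathrm H_l(E)=0$ for $l<a+i$, and $\mathrm H_{a+i}(E)(\Fp^m)$ has dimension $m$, its weights being $q$ times the coordinate vectors. This is the character of the simple functor $W\mapsto W^{(e)}$, so $\mathrm H_{a+i}(E)$ is that functor. We obtain maps of complexes of functors
\[
E\xleftarrow{\ \simeq\ }\tau_{\ge a+i}E\lra (-)^{(e)}[a+i]\,.
\]
Evaluate them degreewise on $V$ and totalise. By the Eilenberg-Zilber theorem the result is a morphism $G(V[a])\to V^{(e)}[a+i]$. Let $\lambda_V$ be its composite with the projection $\Q(S\oplus V[a])\to G(V[a])$. Naturality and base change follow from \ref{ch:strict}.

The fibre of $G(V[a])\to V^{(e)}[a+i]$ is the totalisation of $(\tau_{>a+i}E)(V)$. The simplicial module $k[n]$ is zero in simplicial degrees below $n$, so for $V=k[n]$ this fibre is $(n+a+i+1)$-connective. This gives the last assertion.
\end{proof}

\begin{chunk}
\label{ch:theta}
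Let $\vf\colon R\to S$ be a surjective map of noetherian local rings of characteristic $p$, with residue field $k$. Its cotangent complex is represented by a complex $L$ of finite free $S$-modules with $\partial L\subseteq\fm L$. Set
\[
A=S\otimes_RS\qquad\text{and}\qquad B=k\otimes_SA=k\otimes_RS\,.
\]
Then $\Q(A)\simeq L$ and $\Q(B)\simeq k\otimes_SL$. The algebra $B$ is connected, with $\pi_*B=\Tor^R_*(k,S)$.

Since $\Q(\Sigma^aA)\simeq L[a]$, the unit of the adjunction in \ref{ch:Q} is a map of algebras $\Sigma^aA\to S\oplus L[a]$. Define $\theta_e\colon L\to L^{(e)}[i]$ to be the desuspension of the composite
\[
L[a]\simeq\Q(\Sigma^aA)\lra\Q(S\oplus L[a])\xrightarrow{\ \lambda_L\ }L^{(e)}[a+i]\,.
\]
A class $z\in\aqc nk$ is a map of complexes $k\otimes_SL\to k[n]$. Twisting by Frobenius gives a map $z^{(e)}\colon L^{(e)}\to k[n]$, and we set
\[
\theta_e^*(z)=z^{(e)}[i]\circ\theta_e\in\aqc{n+i}k\,.
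\]
Let $u_z\colon\Sigma^aB\to k\oplus k[n+a]$ be the map of algebras adjoint to $z[a]$. Naturality and base change for $\lambda$ show that, as a map out of $\Q(\Sigma^aB)\simeq k\otimes_SL[a]$, one has
\begin{equation}
\label{eq:theta}
\theta_e^*(z)[a]=\lambda_{k[n]}\circ\Q(u_z)\,.
\end{equation}
\end{chunk}

\begin{lemma}
\label{le:lift}
If $p^e\ge r$, then each class $\theta_e^*(z)$ is in the image of the map
\[
\aqc{n+i}{S/\fm^r}\lra\aqc{n+i}k\,.
\]
\end{lemma}

\begin{proof}
The entries of the differential of $L^{(e)}$ are $q$th powers of elements of $\fm$, so they vanish in $S/\fm^r$. Hence any lift of $z^{(e)}$ to an $S$-linear map $L^{(e)}_n\to S/\fm^r$ is a map of complexes $L^{(e)}\to (S/\fm^r)[n]$. Compose it with $\theta_e$.
\end{proof}

\section{Trivial classes}
\label{se:trivial}

Throughout this section $B$ is a connected simplicial algebra over a field $k$ of characteristic $p$, with each $\pi_lB$ finite dimensional, and $i$ is a positive integer. We give two conditions under which all classes of high degree in $\pi_*\Sigma B=\Tor^B_*(k,k)$ are $i$-trivial.

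The first depends on making the Postnikov filtration of $B$ multiplicative. We express this by means of a Rees algebra. Give $k[t]$ the grading, by \emph{weight}, in which $t$ has weight $-1$.

\begin{lemma}
\label{le:rees}
Suppose $\pi_lB=0$ for $l>2p$. There is a graded simplicial $k[t]$-algebra $\cB$ with $\cB[t^{-1}]\simeq B[t,t^{-1}]$ and $\pi_0\cB=k[t]$, such that $\pi_d\cB$ is zero for $d>2p$, and is a free $k[t]$-module on generators of weight $d$ for $d\le 2p$.
\end{lemma}

\begin{proof}
For an integer $w$ set $g(w)=\min\{\max\{w,0\},\,2p+1\}$. Call a graded complex \emph{$g$-connective} if its part of weight $w$ is $g(w)$-connective for each $w$. The algebra $k[t]$ is $g$-connective. As $g$ is subadditive, a tensor product over $k$ of $g$-connective complexes is $g$-connective.

Place $k[d]$ in weight $w$, where $d\ge\max\{g(w),1\}$. We claim that $\Sym^r(k[d])$, which has weight $rw$, is $g$-connective for $r\ge1$. One has $g(rw)\le\min\{rd,2p+1\}$. If $d\le2$ or $r<p$, the complex is $rd$-connective by \ref{ch:connectivity}(2). Otherwise $d\ge3$ and $r\ge p$, and its connectivity is at least $d+2r-2\ge2p+1$. This proves the claim.

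An algebra obtained from $k[t]$ by attaching cells has an increasing filtration whose associated graded object is the free $k[t]$-algebra on those cells. It is therefore $g$-connective, provided each cell of weight $w$ has dimension at least $\max\{g(w),1\}$.

We build $\cB$ from such cells, together with a map to $B[t,t^{-1}]$, whose part of any given weight is $B$. After stage $d$ the map $\pi_l(\cB_w)\to\pi_lB$ is to be bijective when $g(w)\le l<d$, and surjective when $g(w)\le l=d$. At stage $0$ take $k[t]$. To pass to stage $d+1$, attach $(d+1)$-cells that kill the kernel on $\pi_d$ in the weights with $g(w)\le d$. Then adjoin free generators of degree $d+1$ that make the map on $\pi_{d+1}$ surjective in the weights with $g(w)\le d+1$.

In the limit $\pi_d(\cB_w)$ maps isomorphically to $\pi_dB$ when $g(w)\le d$, and it is zero otherwise, by $g$-connectivity. For $0\le d\le2p$ the condition $g(w)\le d$ means $w\le d$, and for $d>2p$ one has $\pi_dB=0$. The assertions follow.
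\end{proof}

\begin{proposition}
\label{pr:bounded}
If $\pi_lB=0$ for $l>2p$, then every class in $\pi_j\Sigma B$ with $j>2pi$ is $i$-trivial.
\end{proposition}

\begin{proof}
Take $\cB$ as in Lemma~\ref{le:rees} and set $\cC=k[t]\otimes_{\cB}k[t]$. Putting $t=1$ gives a map of $k$-algebras $\cC\to\Sigma B$, which identifies $\pi_*\Sigma B$ with the colimit of the spaces $\pi_*(\cC_w)$ under multiplication by $t$.

As a complex of graded $k[t]$-modules, $\ov\cB$ is a direct sum of shifts of free modules, on generators whose degree equals their weight and lies between $1$ and $2p$. Thus the $m$th quotient \eqref{eq:bar} of $\cC$ is free on generators of weight $w$ and degree $l=w+m$, where $m\le w\le 2pm$. All these generators satisfy
\[
\frac l2\ \le\ w\ \le\ \frac{2p}{2p+1}\,l\,.
\]
Since $t$ lowers weights, the upper bound yields
\begin{equation}
\label{eq:vanishing}
\pi_l(\cC_w)=0\qquad\text{for } w>\frac{2p}{2p+1}\,l\,.
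\end{equation}
The lower bound yields $\pi_l((\cC/t)_w)=0$ for $w<l/2$, so that $t\colon\pi_l(\cC_{w+1})\to\pi_l(\cC_w)$ is surjective for such $w$. Consequently any $x\in\pi_j\Sigma B$ lifts to a class $\tilde x\in\pi_j(\cC_v)$, where $v=\lceil j/2\rceil$.

Start with the graded algebra $\Sym(k[j])$, the generator having weight $v$. Attach homogeneous cells to kill, in turn, its homotopy in degrees $j+1,\dots,j+i$. The result is a graded algebra $K$ of type $(j,i)$. At each step the weights that occur are non-negative multiples of $v$, the part of weight $0$ is $k$, and the part of weight $v$ is $k[j]$. So each class that gets killed has degree $l\le j+i$ and weight $w\ge 2v\ge j$. The hypothesis $j>2pi$ says precisely that
\[
j>\frac{2p}{2p+1}\,(j+i)\,,
\]
and so $\pi_l(\cC_w)=0$ by \eqref{eq:vanishing}. The map of graded algebras $\Sym(k[j])\to\cC$ defined by $\tilde x$ thus extends over all the cells of $K$. The composite $K\to\cC\to\Sigma B$ shows that $x$ is $i$-trivial.
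\end{proof}

The second condition involves the coproduct on $\Sigma B$. The next lemma is a form, valid also for operations of higher order, of the fact that higher divided powers vanish on products of classes of positive degree; see Dwyer~\cite{Dw}.

\begin{lemma}
\label{le:products}
Let $C$ be a connected algebra, and let $x\in\pi_uC$ and $y\in\pi_vC$, with $u,v\ge1$ and $\max\{u,v\}>i$. The class $x\otimes y$ in $\pi_{u+v}(C\otimes_kC)$ is $i$-trivial.
\end{lemma}

\begin{proof}
By symmetry we may assume $v>i$. We work with non-unital algebras, and write $\Omega$ for the loop functor, which is right adjoint to $\Sigma$. Let $I=\tau_{\ge u}\ov C$ be the $u$-connective cover. The algebra $\Omega^uI$ has underlying complex $I[-u]$, so $x$ is an element of $\pi_0\Omega^uI$. Since $u\ge1$, this is a group object in non-unital rings, and hence its product is zero.

The algebra $k[\epsilon]/(\epsilon^2)$ is obtained from $k[\epsilon]$ by attaching one cell along $\epsilon^2$. Writing $N$ for its augmentation ideal, we thus get a map of algebras $N\to\Omega^uI$ with $\epsilon\mapsto x$. The algebra $N\otimes_k\ov C$ is the complex $\ov C$ with zero product. So $y$ defines the first of the following maps of algebras, where $k[v]$ has zero product:
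\[
k[v]\lra N\otimes_k\ov C\lra(\Omega^uI)\otimes_k\ov C\simeq\Omega^u(I\otimes_k\ov C)\,.
\]
The adjoint of the composite gives a map $\Sigma^u(k\oplus k[v])\to C\otimes_kC$ that sends a generator of $\pi_{u+v}$ to $\pm x\otimes y$. Its source has type $(u+v,i)$, by \ref{ch:type}.
\end{proof}

\begin{proposition}
\label{pr:fg}
If the algebra $\Ext_B(k,k)$ is generated in degrees at most $h$, then every class in $\pi_j\Sigma B$ with $j>\max\{h,2i\}$ is $i$-trivial.
\end{proposition}

\begin{proof}
Set $C=\Sigma B$. The product on $\Ext_B(k,k)$ is dual to the map induced on homotopy by the map of algebras
\[
\Delta\colon C=k\otimes_Bk\lra k\otimes_Bk\otimes_Bk\simeq C\otimes_kC\,.
\]
The hypothesis therefore means that the reduced coproduct $\pi_lC\to\pi_l(\ov C\otimes_k\ov C)$ is injective for $l>h$.

For a connected algebra $X$ let $P(X)$ be the algebra with augmentation ideal $\tau_{\le j+i}\tau_{\ge j}\ov X$. We show that $P(C)$ is a trivial square-zero extension of $k$.

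Let $W$ be the part of $\pi_*(\ov C\otimes_k\ov C)$ in degrees $j,\dots,j+i$, and choose a basis of it consisting of tensors $x\otimes y$. Since $j>2i$, Lemma~\ref{le:products} provides for each basis element, of degree $l$ say, an algebra of type $(l,i)$ mapping to $C\otimes_kC$ and hitting that element. Let $K$ be the tensor product of these algebras. It comes with a map $K\to C\otimes_kC$. By \ref{ch:type} and the inequality $2j>j+i$ there is also a map $K\to k\oplus W$ that is bijective on $\pi_l$ for $l\le j+i$. Thus $P(K)\simeq k\oplus W$.

The two inclusions $C\to C\otimes_kC$ and the map from $K$ induce a map of algebras
\[
P(C)\otimes_kP(C)\otimes_kP(K)\lra P(C\otimes_kC)\,.
\]
It is bijective on $\pi_l$ for $l\le j+i$, so it identifies its target with the truncation $\tau_{\le j+i}$ of its source. Applying the augmentations of the first two factors now gives a map of algebras $P(C\otimes_kC)\to k\oplus W$. Its composite with $P(\Delta)$ induces the reduced coproduct on homotopy in positive degrees, and so is injective there. Let $W'\subseteq W$ be the image. Following with a linear retraction $W\to W'$ yields an equivalence of algebras $P(C)\simeq k\oplus W'$.

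A class in $\pi_jC$ thus defines a map of algebras $k\oplus k[j]\to P(C)$. Pull this back along the map $k\oplus\tau_{\ge j}\ov C\to P(C)$, whose fibre is $(j+i+1)$-connective. The pullback has type $(j,i)$, and its map to $C$ hits the given class.
\end{proof}

\section{The Atiyah character}
\label{se:atiyah}

In this section we prove Theorem~\ref{intro:operation}, and find classes to which it applies. We keep the notation of \ref{ch:theta}.

\begin{chunk}
\label{ch:atiyah}
There is an isomorphism of graded Hopf algebras $\hoch*\cong\Ext_B(k,k)$; see \cite[\S3]{BI}. The Atiyah character
\[
\At\colon\aqc nk\lra\hoch{n+1}
\]
is given by composition with the connecting map of the sequence $L\to A/\ov A^2\to S$, formed from a free simplicial model of $A$. Briggs and Iyengar~\cite[\S5]{BI} prove that it is bijective for $n=1$, and that it is linear over $\hoch*$, for the characteristic action on its source and the adjoint action on its target.

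A class $z\in\aqc nk$ is adjoint to a map of algebras $\hat z\colon B\to k\oplus k[n]$. Base change to $k$, followed by pushout along $z$, turns the sequence above into the sequence of $B$-modules
\[
k[n]\lra k\oplus k[n]\lra k\,,
\]
where $B$ acts through $\hat z$. Thus $\At(z)$ lies in the image of the restriction map $\Ext^{n+1}_{k\oplus k[n]}(k,k)\to\Ext^{n+1}_B(k,k)$. That map is the dual of $\pi_{n+1}(\Sigma\hat z)$, so
\begin{equation}
\label{eq:detect}
\At(z)\ne0\quad\text{implies}\quad\pi_{n+1}(\Sigma\hat z)\ne0\,.
\end{equation}
\end{chunk}

The result below is Theorem~\ref{intro:operation}, with explicit bounds.

\begin{theorem}
\label{th:operation}
Fix $e\ge1$ and set $i=e(2p-1)$. Assume either that $\pdim_RS\le2p$ and $n\ge2pi$, or that $\hoch*$ is generated in degrees at most $h$ and $n\ge\max\{h,2i\}$. If $z\in\aqc nk$ satisfies $\At(z)\ne0$, then $\theta_e^*(z)\ne0$.
\end{theorem}

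\begin{proof}
By \eqref{eq:detect} there is a class $x\in\pi_{n+1}\Sigma B$ whose image in $\pi_{n+1}\Sigma(k\oplus k[n])=k$ is nonzero. It is $i$-trivial, by Proposition~\ref{pr:bounded} in the first case and by Proposition~\ref{pr:fg} in the second. So there is a map $K\to\Sigma B$, with $K$ of type $(n+1,i)$, whose composite with $\Sigma\hat z$ is bijective on $\pi_{n+1}$.

Suspend $a-1$ times, and consider the composite
\[
f\colon\Sigma^{a-1}K\lra\Sigma^aB\xrightarrow{\ \Sigma^a\hat z\ }\Sigma^a(k\oplus k[n])\lra k\oplus k[n+a]\,,
\]
where the last map is the Postnikov truncation. The last two maps compose to $u_z$. Since $n+1>i$, it follows from \ref{ch:type} that $\Sigma^{a-1}K$ has type $(n+a,i)$ and that $f$ is bijective on $\pi_{n+a}$. Hence $f$ is bijective on $\pi_l$ for all $l\le n+a+i$, and $\pi_{n+a+i}\Q(f)$ is surjective by \ref{ch:connectivity}(1). Then $\pi_{n+a+i}\Q(u_z)$ is surjective as well. By Lemma~\ref{le:lambda} and \eqref{eq:theta}, the morphism $\theta_e^*(z)[a]$ induces on $\pi_{n+a+i}$ a surjection onto $k$. In particular it is nonzero.
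\end{proof}

\begin{chunk}
\label{ch:engel}
The homotopy Lie algebra $\pi^*(\vf)$ is a graded space of primitive elements in $\hoch*$, closed under commutators. The adjoint action of a primitive element is the graded commutator with it. Avramov and Halperin~\cite[Theorem~C]{AHa} prove that if $\pdim_RS$ is finite and $\vf$ is not complete intersection, then there are homogeneous elements $\alpha\in\pi^2(\vf)$ and $\beta\in\pi^*(\vf)$ with $(\ad\alpha)^s(\beta)\ne0$ for all $s\ge1$.
\end{chunk}

The next observation is extracted from the argument in \cite[\S6]{BI}.

\begin{lemma}
\label{le:progression}
If $\pdim_RS$ is finite and $\vf$ is not complete intersection, then there is an integer $b$ such that $\At$ is nonzero on $\aqc{b+2s}k$ for every $s\ge0$.
\end{lemma}

\begin{proof}
Take $\alpha$ and $\beta$ as in \ref{ch:engel}. By \ref{ch:atiyah} the image of $\At$ contains $\alpha$ and is stable under the adjoint action. It therefore contains $(\ad\alpha)(\beta)=-(\ad\beta)(\alpha)$, and hence all the nonzero elements $(\ad\alpha)^{s+1}(\beta)$. One can take $b=|\beta|+1$.
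\end{proof}

\section{Cotangent modules and gaps}
\label{se:gaps}

This section contains the proofs of Theorems~\ref{intro:gaps} and~\ref{intro:summands}, and two consequences. We begin with Theorem~\ref{intro:summands}.

\begin{theorem}
\label{th:summands}
Let $\vf$ be as in Theorem~\ref{intro:gaps} and fix $r\ge1$. For every $n\gg0$ there is a surjective $S$-linear map $\eta\colon L_n\to S/\fm^r$ that vanishes on $\partial L_{n+1}$. Equivalently, $C_n/\fm^rC_n$ has a nonzero free summand over $S/\fm^r$.
\end{theorem}

\begin{proof}
Let $b$ be as in Lemma~\ref{le:progression}, and choose $e\ge1$ with $p^e\ge r$. By Theorem~\ref{th:operation}, for $s\gg0$ the images of $\theta_e^*$ and $\theta_{e+1}^*$ contain nonzero classes in the respective degrees
\[
b+2s+e(2p-1)\qquad\text{and}\qquad b+2s+(e+1)(2p-1)\,.
\]
As $2p-1$ is odd, these degrees account for all large integers $n$. By Lemma~\ref{le:lift} the classes lift to $\aqc n{S/\fm^r}$. A cocycle $\eta\colon L_n\to S/\fm^r$ representing such a lift is nonzero modulo $\fm$, and so it is surjective.
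\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:gaps}]
We treat homology first. Suppose $\depth M=0$. Pick a nonzero element $y\in M$ with $\fm y=0$, and an integer $r$ with $y\notin\fm^rM$. For $n\gg0$ let $\eta$ be as in Theorem~\ref{th:summands}, and choose $x\in L_n$ with $\eta(x)=1$. Since $\partial L\subseteq\fm L$, the element $x\otimes y$ is a cycle in $L\otimes_SM$. The map of complexes
\[
L\otimes_SM\lra (M/\fm^rM)[n]
\]
induced by $\eta$ sends it to the class of $y$, which is nonzero. Hence $\aqh nM\ne0$.

In general let $\boldsymbol x$ be a maximal $M$-regular sequence, of length $t=\depth M$. If $\aqh lM=0$ for $n\le l\le n+t$, then the long exact sequences associated to $\boldsymbol x$ give $\aqh{n+t}{M/\boldsymbol xM}=0$. As $M/\boldsymbol xM$ has depth zero, this cannot happen for $n\gg0$.

For cohomology, set $d=\dim M$ and let $X$ be the Koszul complex, with coefficients in $M$, on a system of parameters for $M$. Choose $y\in M\setminus\fm M$ and a linear map $M\to k$ with $y\mapsto1$. They define maps of complexes $S\to X\to k$ whose composite is the canonical surjection. The homology of $X$ has finite length, so
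\[
\varinjlim_r\,\Hom_{\dcat}(S/\fm^r,X)\cong\mathrm H_0(\mathrm R\Gamma_{\fm}X)\cong\mathrm H_0(X)\,.
\]
Thus $S\to X$ factors in $\dcat$ through $S/\fm^r$ for some $r$, and then the surjection $S/\fm^r\to k$ factors through $X$. Theorem~\ref{th:summands} now gives $\Hom_{\dcat}(L,X[n])\ne0$ for $n\gg0$. The complex $X$ has a finite filtration whose quotients are direct sums of copies of $M[s]$ with $0\le s\le d$. Hence $\aqc{n+s}M\ne0$ for one of these values of $s$.
\end{proof}

For algebras over a field the hypotheses can be phrased in terms of $S$ alone.

\begin{corollary}
Let $S$ be a local algebra, essentially of finite type over a field $K$ of characteristic $p$, that is not complete intersection. Assume that $\edim S-\depth S\le2p$, or that the algebra $\Ext_S(k,k)$ is finitely generated. Then the conclusions of Theorem~\ref{intro:gaps} hold for $\mathrm D_*(S/K;M)$ and $\mathrm D^*(S/K;M)$. In particular, if $S$ is artinian, then
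\[
\mathrm D_n(S/K;S)\ne0\quad\text{and}\quad\mathrm D^n(S/K;S)\ne0\qquad\text{for all $n\gg0$.}
\]
\end{corollary}

\begin{proof}
Choose a surjection $R\to S$, where $R$ is a regular local ring, essentially of finite type over $K$, with $\dim R=\edim S$. The map $K\to R$ is locally complete intersection, so the Jacobi-Zariski sequence identifies the Andr\'e-Quillen (co)homology of $S$ over $K$ with that over $R$ in degrees at least three.

One has $\pdim_RS=\edim S-\depth S$, so the first assumption gives (a). The algebra $\hoch*$ is the universal envelope of $\pi^{\ge2}(S)$, and $\Ext_S(k,k)$ is free of finite rank over it; see \cite[\S10]{Av98}. A connected graded algebra is finitely generated precisely when $k$ is a finitely presented module over it. So the second assumption gives (b).
\end{proof}

Condition (a) passes to localisations. This leads to a description of the locus where a map fails to be complete intersection.

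\begin{corollary}
Let $\vf\colon R\to S$ be a surjective map of noetherian rings of characteristic $p$ with $\pdim_RS\le2p$, and let $M$ be a finitely generated $S$-module. Let $Z$ be the set of primes in $\Supp M$ at which $\vf$ is not complete intersection, and let $t\ge0$ be an integer with $\depth M_\fp\le t$ for each generic point $\fp$ of $Z$. Then
\[
Z=\bigcup_{l=n}^{n+t}\Supp\aqh lM\qquad\text{for every $n\gg0$.}
\]
\end{corollary}

\begin{proof}
Both sets are closed. For $n\ge2$ the one on the right is contained in $Z$, because Andr\'e-Quillen homology localises, and for a complete intersection map it vanishes in degrees at least two. For $n\gg0$ it contains each of the finitely many generic points of $Z$, by Theorem~\ref{intro:gaps} applied at those points.
\end{proof}

\end{document}
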